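# A short construction of prescribed quantitative orbit equivalences with ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escalier proved that each unbounded isoperimetric profile $\rho\circ\log$ realised by Brieussel and Zheng is the profile of a group admitting an almost optimally integrable orbit equivalence with $\mathbb Z$. We give a short proof of this theorem which needs neither Følner tilings nor any information on the structure of the groups. For an arbitrary infinite finitely generated amenable group $\Gamma$, we couple $\Gamma\times\mathbb Z$ with $\mathbb Z$ by walking around an explicit forest. The generator of $\mathbb Z$ then moves points a bounded distance, which is more than the theorem requires.

**Classification** 37A20

## 1 Introduction

By the theorem of Ornstein and Weiss [OW], orbit equivalence cannot tell an infinite countable amenable group from $\mathbb Z$. Geometry reappears when one asks how far each group moves points in the metric of the other. Delabie, Koivisto, Le Maître and Tessera [DKLMT] showed that the isoperimetric profile limits the integrability of these displacements. Escalier [Esc] then found, for a large family of profiles, couplings with $\mathbb Z$ which come within a logarithmic factor of that limit. This article gives a simpler proof of her theorem, with a stronger conclusion.

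### 1.1 Quantitative orbit equivalence

Each group $G$ below comes with a finite symmetric generating set. We write $|g|$ for the word length, and $d_G$ for the distance in the Schreier graph of an action of $G$.

**Definition 1.1** ([DKLMT]). An *orbit equivalence coupling* from $G$ to $H$ is a standard probability space $(W,\mu)$ carrying free measure-preserving actions of $G$ and $H$ whose orbits agree almost everywhere. Given non-decreasing maps $\varphi,\psi:\mathbb R_+\to\mathbb R_+$, it is *$(\varphi,\psi)$-integrable* if for all $g\in G$ and $h\in H$ there are $c_g,c_h>0$ with
$$\int_W\varphi\Big(\frac{d_H(w,gw)}{c_g}\Big)\,d\mu<\infty,\qquad \int_W\psi\Big(\frac{d_G(w,hw)}{c_h}\Big)\,d\mu<\infty .$$

We write $L^\infty$ in place of $\psi$ when each map $w\mapsto d_G(w,hw)$ is bounded. This implies the second condition for every $\psi$. Only the behaviour of $\varphi$ and $\psi$ at infinity matters. A function which is positive and non-decreasing on a half-line $[x_0,\infty)$ is therefore understood to be extended by a constant to $[0,x_0]$.

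### 1.2 Isoperimetric profile

Let $\Gamma$ be an infinite group with generating set $S$. Its *isoperimetric profile* is
$$I_\Gamma(v):=\max_{1\le|A|\le v}\frac{|A|}{|\partial A|},\qquad\text{where }\ \partial A:=\{(a,s)\in A\times S: as\notin A\}.$$
Using another generating set, or a vertex boundary, changes $I_\Gamma$ by a bounded factor. The notation $f\preccurlyeq g$ means that $f(x)=O(g(Kx))$ for some $K>0$, and $f\simeq g$ means that $f\preccurlyeq g\preccurlyeq f$.

Let $\mathcal C$ be the set of unbounded non-decreasing maps $\rho:[1,\infty)\to[1,\infty)$ such that $\rho(1)=1$ and $x/\rho(x)$ is non-decreasing. They satisfy
$$\rho(cx)\le c\,\rho(x)\qquad(c,x\ge1).\tag{1.1}$$
In particular, $I_\Gamma\simeq\rho\circ\log$ just says that the ratio of the two functions eventually stays between two positive constants.

Our proof quotes a single result, which is also the starting point of [Esc]. It is the case $p=1$, $f(x)=x/\rho(x)$ of the isoperimetric assertion in [BZ, Theorem 1.1], where the reciprocal of $I_\Gamma$ is used.

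**Theorem 1.2** (Brieussel–Zheng). *For every $\rho\in\mathcal C$ there is an infinite finitely generated group $\Gamma$ with $I_\Gamma\simeq\rho\circ\log$.*

The profile is unbounded exactly when $\Gamma$ is amenable. In that case we set, for $n\ge0$,
$$N_n:=\min\{|F| : F\subset\Gamma\text{ finite and non-empty},\ |\partial F|\le2^{-n}|F|\}.$$
This sequence is non-decreasing. Since $\partial F$ is never empty and $N_n$ is minimal,
$$N_n\ge2^n\quad\text{and}\quad I_\Gamma(N_n-1)<2^n\qquad(n\ge1).\tag{1.2}$$

### 1.3 Main results

Here is the theorem to be proved.

**Theorem 1.3** ([Esc, Theorem 1.7]). *Let $\rho\in\mathcal C$, and for $\varepsilon>0$ put*
$$\varphi_\varepsilon(x):=\frac{\rho(\log x)}{\big(\log\rho(\log x)\big)^{1+\varepsilon}}.$$
*There is a finitely generated group $G$ such that*

- *$I_G\simeq\rho\circ\log$;*
- *some orbit equivalence coupling from $G$ to $\mathbb Z$ is $(\varphi_\varepsilon,\exp\circ\rho)$-integrable for all $\varepsilon>0$.*

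The unboundedness of $\rho$ is left implicit in [Esc]. It is necessary, because a group with bounded profile is not amenable and so is not orbit equivalent to $\mathbb Z$.

We obtain Theorem 1.3 with $L^\infty$ in place of $\exp\circ\rho$, as a consequence of the following general statement.

**Theorem 1.4.** *Let $\Gamma$ be any infinite finitely generated amenable group and let $G=\Gamma\times\mathbb Z$. There is an orbit equivalence coupling $(W,\mu)$ from $G$ to $\mathbb Z=\langle T\rangle$ such that $d_G(w,Tw)\le4$ for all $w$, and*
$$\mu\big\{w: d_{\mathbb Z}(w,gw)>2^{n+2}N_n\big\}\le5\,(|g|+1)\,2^{-n}\qquad(g\in G,\ n\ge0).\tag{1.3}$$

**Main ingredients.** Random labels cut the orbits of $\Gamma$ into nested connected *cells*, those of rank $n$ having at most $N_n$ points. To keep $d_{\mathbb Z}$ small, $T$ should visit each cell in one go. To take bounded steps, however, $T$ has to cross cells on its way to other cells. The factor $\mathbb Z$ reconciles the two demands. We view a $G$-orbit as a stack of copies of a $\Gamma$-orbit, and allow travel between distinct cells of rank $n$ only in a proportion at most $2^{-n}$ of the layers.

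**Earlier work.** The proof in [Esc] works inside the diagonal products of [BZ]. It uses a normal form for their elements to build a Følner tiling, bounds the diameters of the tiles through the metric estimates of [BZ], bounds their cardinalities from both sides, and applies a criterion from [DKLMT]. None of these steps is needed here. From [DKLMT] and [Esc] we keep the principle of nested finite partitions and the final summation over scales. Our group is the product of a Brieussel–Zheng group with $\mathbb Z$, whereas Escalier's is the Brieussel–Zheng group itself.

Two of our devices are classical.

- Comparing two sets through their smallest random label is Broder's min-wise hashing [Bro]. Invariant finite partitions made from Følner sets appear in [BLPS], and Xia [Xia] gives quantitative versions based on multi-tiles.
- Walking around a spanning tree is the usual way to enumerate a graph with bounded steps. See Seward [Sew] for Cayley graphs. Georgakopoulos and Lehner [GL] obtain invariant random spanning double rays in the cube of an amenable Cayley graph from the trees of [BLPS]; see also [Tim].

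What we add is a forest for which the walk also satisfies (1.3).

**Structure of the paper.** Section 2 treats the two factors of $\Gamma\times\mathbb Z$ separately. Section 3 combines them to prove Theorem 1.4, and Section 4 deduces Theorem 1.3. Section 5 contains remarks which are not used in the proofs.

## 2 Cells and levels

In this section and the next, $\Gamma$ is an infinite amenable group with a finite symmetric generating set $S$. We construct an action of $\Gamma$ equipped with cells, and an action of $\mathbb Z$ equipped with a level function.

### 2.1 Cells for Γ

**Lemma 2.1.** *There is a free measure-preserving action of $\Gamma$ on a standard probability space $(X,\nu)$ with the following data for each $n\ge0$: a Borel set $B_n$, a Borel partition of $X$ into "$n$-cells", and a Borel choice of a "root" in each $n$-cell. They satisfy:*

*(a) each $n$-cell is connected in the Schreier graph, has at most $N_n$ points, and lies in an $(n+1)$-cell;*

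*(b) if $x$ is the root of its $m$-cell, then it is the root of its $n$-cell for all $n\le m$;*

*(c) $\nu(B_n)\le4\cdot2^{-n}$, and if $x\notin B_n$ then the $n$-cell of $x$ contains $Sx$ and its root is not $x$.*

*Proof.* Let $X\subset[0,1)^\Gamma$ be the set of injective maps, with the product Lebesgue measure $\nu$ and the free action $(\gamma x)(\delta)=x(\delta\gamma)$. Call $\ell(x):=x(e)$ the *label* of $x$. The labels $\ell(\gamma x)=x(\gamma)$, for $\gamma\in\Gamma$, are distinct, independent and uniformly distributed.

Choose $F_n\subset\Gamma$ realising $N_n$, and let $c_n(x)$ be the point of $F_nx$ with the smallest label. Let $s\in S$. If the smallest label of $(F_n\cup F_ns)x$ occurs in $(F_n\cap F_ns)x$, then $c_n(x)=c_n(sx)$. All positions of this smallest label are equally likely, so
$$\sum_{s\in S}\nu\{x:c_n(x)\ne c_n(sx)\}\le\sum_{s\in S}\frac{|F_n\triangle F_ns|}{|F_n\cup F_ns|}\le\frac{2|\partial F_n|}{|F_n|}\le2\cdot2^{-n}.$$
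Hence the decreasing sets
$$B_n:=\{x: c_m(x)\ne c_m(sx)\text{ for some }m\ge n\text{ and }s\in S\}$$
satisfy $\nu(B_n)\le4\cdot2^{-n}$. We remove from $X$ the orbits which meet the null set $\bigcap_nB_n$.

Keep the edges $\{x,sx\}$ such that $c_m(x)=c_m(sx)$ for all $m\ge n$, and define the $n$-cells as the connected components of the resulting graph. On an $n$-cell the map $c_n$ has a constant value $x'$, so the cell lies in $F_n^{-1}x'$. More edges are kept as $n$ grows. This proves (a). If $x\notin B_n$, all edges at $x$ are kept, so its $n$-cell contains $Sx$.

Finally put $h(x):=\ell(x)+|\{n\ge0:x\in B_n\}|$. This function is injective on each orbit. Define the root of a cell as the point where $h$ is largest; then (b) is clear. An $n$-cell is a finite part of an infinite orbit, so one of its points has a neighbour outside it and thus lies in $B_n$. Since $B_n=\{h\ge n+1\}$, the root lies in $B_n$ too. This completes (c). ∎

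### 2.2 Levels for ℤ

Let $\eta$ be the Haar probability measure on the $2$-adic integers $\mathbb Z_2$, on which $\mathbb Z$ acts freely by translation. With $\operatorname{val}$ the $2$-adic valuation, define the *level* of $z\in\mathbb Z_2$ by
$$\lambda(z):=\sup_{k\ge0}\big(\operatorname{val}(z-k)-k\big).$$
For $n\ge0$ we have
$$\eta\{\lambda>n\}\le\sum_{k\ge0}2^{-(n+k+1)}=2^{-n}.\tag{2.1}$$
So $\lambda$ takes non-negative integer values on a $\mathbb Z$-invariant Borel set $\Omega$ of full measure. An *$n$-run* is a maximal interval of an orbit in $\Omega$ on which $\lambda\le n$.

**Lemma 2.2.** *An $n$-run has fewer than $2^{n+1}$ points, and its first point has level exactly $n$.*

*Proof.* As $\lambda\ge\operatorname{val}$, the run contains no multiple of $2^{n+1}$. Its first point $a$ satisfies $\lambda(a-1)>n$, and the definition of $\lambda$ gives $\lambda(a)\ge\lambda(a-1)-1\ge n$. ∎

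## 3 Walking around a forest

We now prove Theorem 1.4. After defining $T$, we show that it visits almost all of the product of a cell and a run without interruption.

### 3.1 Definition of the two actions

Let $Y:=X\times\Omega$ and $W:=Y\times\{0,1\}$. Let $\mu$ be the product of $\nu$, $\eta$ and the uniform measure on $\{0,1\}$. The group $G=\Gamma\times\langle t\rangle$, generated by $S\cup\{t^{\pm1}\}$, acts on $W$ by
$$\gamma(x,z,i)=(\gamma x,z,i),\qquad t(x,z,0)=(x,z,1),\qquad t(x,z,1)=(x,z+1,0).$$
This action is free and preserves $\mu$. For $y\in Y$ we write $y^-:=(y,0)$ and $y^+:=(y,1)$, to be thought of as entering and leaving $y$.

Fix an order on $S$. Let $y=(x,z)\in Y$ and let $C$ be the $\lambda(z)$-cell of $x$. The *parent* $p(y)$ is defined as follows.

- If $x$ is not the root of $C$, then $p(y):=(sx,z)$, where $s$ is the first generator such that $sx$ lies in $C$ and is closer than $x$ to the root in the graph induced on $C$.
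- If $x$ is the root of $C$, then $p(y):=(x,z-1)$.

The *children* of $y$ are the elements of $p^{-1}(y)$. A child is either *horizontal*, of the form $(sx,z)$, or *vertical*, equal to $(x,z+1)$. We list the children as $y_1,\dots,y_k$, with the horizontal ones in the order of $S$ and **the vertical one, if present, last**.

Define $T$ by the rule of depth-first search:
$$T\ \text{ sends }\ y^-,\ y_1^+,\ \dots,\ y_k^+\ \text{ respectively to }\ y_1^-,\ \dots,\ y_k^-,\ y^+.\tag{3.1}$$
For $k=0$ this means $Ty^-=y^+$.

Every point of $Y$ has exactly one parent. So, as $y$ varies, the left-hand lists in (3.1) partition $W$, and so do the right-hand lists. Thus $T$ is a Borel bijection. All the points in (3.1) are within $d_G$-distance $2$ of $y^+$, whence
$$d_G(w,Tw)\le4\qquad(w\in W).\tag{3.2}$$
In particular $T$ agrees piecewise with elements of $G$, so it preserves $\mu$.

### 3.2 Boxes

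An *$n$-box* is a set $Q=C\times J\subset Y$, where $C$ is an $n$-cell and $J$ is an $n$-run. If $r$ is the root of $C$, we call $\{r\}\times J$ the *spine* of $Q$, and write $Q^\circ$ for the rest of $Q$.

**Lemma 3.1.** *For every $n$-box $Q$, the set $Q^\circ\times\{0,1\}$ lies in a segment of a $T$-orbit with at most $2^{n+2}N_n$ points.*

*Proof.* Write $J=\{a,a+1,\dots,b\}$. For $(x,z)\in Q$ we have $\lambda(z)\le n$, so the $\lambda(z)$-cell of $x$ is contained in $C$. We make three observations.

1. *For $z\in J$ we have $p(r,z)=(r,z-1)$.* This follows from Lemma 2.1(b).

2. *Iterating $p$ leads every point of $Q$ to $(r,a)$ without leaving $Q$.* In each layer $C\times\{z\}$, the iterates move to the root of their $\lambda(z)$-cell and then pass to the layer $z-1$. In the layer $a$ the root they reach is $r$, because $\lambda(a)=n$ by Lemma 2.2.

3. *The children of a point $(x,z)\in Q^\circ$ lie in $Q^\circ$.* They are not on the spine, by 1. A horizontal child has its first coordinate in the $\lambda(z)$-cell of $x$, so it lies in $Q$. So does a vertical child when $z<b$. If $(x,b+1)$ were a child of $(x,b)$, then $x$ would be the root of its $\lambda(b+1)$-cell. As $\lambda(b+1)>n$, Lemma 2.1(b) would give $x=r$, which is excluded.

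Hence $Q$ is a finite tree, made of the spine and of branches attached to it. More precisely, let $D(y)$ consist of $y$ and all its descendants in $Y$. Then $Q^\circ$ is the disjoint union of the finite trees $D(y)$, where $y$ ranges over the horizontal children of the points of the spine.

For $y\in Q^\circ$, rule (3.1) and induction on $|D(y)|$ show that $T$ travels from $y^-$ to $y^+$ through exactly the points of $D(y)\times\{0,1\}$, each visited once.

Now follow $T$ from $(r,a)^-$. Since the vertical child comes last, $T$ first tours all the branches attached at $(r,a)$. It then moves to $(r,a+1)^-$ and tours the branches attached there, and so on. Stop when the branches at $(r,b)$ have been toured. The points visited are those of $Q^\circ\times\{0,1\}$ and the points $(r,z)^-$ with $z\in J$, each once. Their number is at most $2|C||J|\le2^{n+2}N_n$. ∎

*Proof of Theorem 1.4.* Let
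$$E_n:=\{(x,z,i)\in W: x\in B_n\text{ or }\lambda(z)>n\}.$$
By Lemma 2.1(c) and (2.1), $\mu(E_n)\le5\cdot2^{-n}$. A point outside $E_n$ lies in $Q^\circ\times\{0,1\}$ for a unique $n$-box $Q$. Two points outside $E_n$ which differ by a generator of $G$ have the same box. For $s\in S$ this is Lemma 2.1(c), and for $t^{\pm1}$ it is the maximality of runs.

Write $g=g_k\cdots g_1$ as a product of $k=|g|$ generators. For $w$ outside a set of measure at most $5(k+1)2^{-n}$, the whole path $w,\ g_1w,\ g_2g_1w,\ \dots,\ gw$ avoids $E_n$. It then stays in a single set $Q^\circ\times\{0,1\}$, and Lemma 3.1 gives $gw=T^jw$ with $|j|\le2^{n+2}N_n$.

Letting $n\to\infty$ shows that almost every $G$-orbit is contained in a $T$-orbit. The reverse inclusion follows from (3.2). These orbits are infinite, so $T$ generates a free action of $\mathbb Z$ on an invariant set of full measure. We have obtained an orbit equivalence coupling, and the previous paragraph proves (1.3). ∎

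## 4 Coupling with ℤ for a prescribed profile

Fix $\rho\in\mathcal C$ and let $\Gamma$ be given by Theorem 1.2. It is amenable, since $\rho$ is unbounded. We check that $G=\Gamma\times\mathbb Z$ has the two properties in Theorem 1.3.

### 4.1 Profile of the product

**Lemma 4.1.** *We have $I_G\simeq\rho\circ\log$.*

*Proof.* Let $A\subset G$ with $|A|\le v$. Each slice $A_j=\{\gamma:(\gamma,t^j)\in A\}$ satisfies $|A_j|\le I_\Gamma(v)|\partial A_j|$. Summing over $j$ gives $|A|\le I_\Gamma(v)|\partial A|$. Thus $I_G\le I_\Gamma$.

Conversely, let $v$ be a positive integer and let $A\subset\Gamma$ realise $I_\Gamma(v)$. The set $A'=A\times\{t,\dots,t^v\}$ has at most $v^2$ points. Since $I_\Gamma(v)\le v$,
$$\frac{|\partial A'|}{|A'|}=\frac1{I_\Gamma(v)}+\frac2v\le\frac3{I_\Gamma(v)}.$$
Therefore $\frac13I_\Gamma(\lfloor\sqrt u\rfloor)\le I_G(u)\le I_\Gamma(u)$ for all $u\ge1$. By (1.1), both bounds are comparable to $\rho(\log u)$ for large $u$. ∎

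### 4.2 Integrability

*Proof of Theorem 1.3.* The first assertion is Lemma 4.1. For the second, take the coupling of Theorem 1.4, which does not depend on $\varepsilon$. We have $d_G(w,T^kw)\le4|k|$. So the displacements of $\mathbb Z$ are bounded, and in particular $\exp\circ\rho$-integrable.

Put $L_n:=2^{n+2}N_n$. By (1.2), $L_n\le4N_n^2\le(N_n-1)^3$ for $n\ge3$. Using (1.1), the profile of $\Gamma$, and (1.2) again, we get
$$\rho(\log L_n)\le3\rho\big(\log(N_n-1)\big)=O\big(I_\Gamma(N_n-1)\big)=O(2^n).$$
The map $u\mapsto u/(\log u)^{1+\varepsilon}$ is increasing for large $u$, so $\varphi_\varepsilon(L_n)=O(2^n/n^{1+\varepsilon})$. By (1.3), every $g\in G$ then satisfies
$$\int_W\varphi_\varepsilon\big(d_{\mathbb Z}(w,gw)\big)\,d\mu\le\varphi_\varepsilon(L_0)+5(|g|+1)\sum_{n\ge0}2^{-n}\varphi_\varepsilon(L_{n+1})<\infty .$$
The coupling is thus $(\varphi_\varepsilon,L^\infty)$-integrable for all $\varepsilon>0$. ∎

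## 5 Conclusion and open problems

### 5.1 Optimality

Suppose that $\varphi$ and $x/\varphi(x)$ are non-decreasing. By [DKLMT, Theorem 1.1], a coupling from $G$ to $\mathbb Z$ in which the displacements of $G$ are $\varphi$-integrable can exist only if $\varphi\preccurlyeq I_G$. Correia [Cor] showed that $\varphi=I_G$ is itself impossible when $G$ is not virtually cyclic and $I_G(Kx)=O(I_G(x))$ for all $K>0$. This applies to the groups of Theorem 1.3, so the denominator of $\varphi_\varepsilon$ cannot simply be removed. In the other direction, $L^\infty$ is the strongest condition on the integrability scale.

### 5.2 The role of the factor ℤ

The extra factor serves only to control the displacements of $\mathbb Z$. If these are disregarded, Lemma 2.1 already couples an arbitrary infinite finitely generated amenable group $\Gamma$ with $\mathbb Z$.

Indeed, order the points of each $0$-cell by their labels, and order the $n$-cells inside each $(n+1)$-cell by the labels of their roots. Each orbit is an increasing union of cells, so it inherits a lexicographic order in which the cells are intervals. The set of endpoints of these orders meets each orbit at most once, hence is null. Almost every orbit is therefore ordered like $\mathbb Z$, and the successor map gives a coupling.

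Let $\gamma\ne e$. Outside a set of measure at most $4|\gamma|2^{-n}$, the points $x$ and $\gamma x$ share an $n$-cell, and then $I_\Gamma(d_{\mathbb Z}(x,\gamma x))<2^n$ by (1.2). Summing as in Section 4.2 shows that the displacements of $\Gamma$ are $I_\Gamma/(\log I_\Gamma)^{1+\varepsilon}$-integrable for all $\varepsilon>0$. So [DKLMT, Question 1.2], which asks for $I_\Gamma$-integrability, has a positive answer up to a logarithmic factor for all these groups. We do not know whether both estimates can always be achieved on $\Gamma$ itself.

**Question 5.1.** Does every infinite finitely generated amenable group $\Gamma$ admit an orbit equivalence coupling to $\mathbb Z$ which is $\big(I_\Gamma/(\log I_\Gamma)^{1+\varepsilon},L^\infty\big)$-integrable for all $\varepsilon>0$?

## Index of notation

- $\partial A$, $I_\Gamma$, $N_n$: edge boundary, profile, least size of a set with boundary ratio at most $2^{-n}$ (Section 1.2).
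- $\mathcal C$, $\preccurlyeq$, $\simeq$: admissible functions and asymptotic comparisons (Section 1.2).
- $X$, $B_n$: the $\Gamma$-space, and the set containing the roots and boundary points of the $n$-cells (Section 2.1).
- $\Omega$, $\lambda$: the $\mathbb Z$-space and its level function (Section 2.2).
- $p$, $y^\pm$, $T$: parent map, the two copies of $y$, the depth-first walk (Section 3.1).
- $Q$, $Q^\circ$: a box, and the box without its spine (Section 3.2).
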